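\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amsthm,amssymb}

\def\a{\alpha}
\def\e{\varepsilon}
\def\E{{\bf E}}
\def\Pr{\mbox{{\bf Pr}}}
\def\whp{{\bf whp}}
\def\cT{{\cal T}}
\def\Po{{\rm Po}}
\def\tow{{\rm tow}}
\newcommand{\brac}[1]{\left(#1\right)}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\begin{document}

\title{The component game on a random graph below the core threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $(1:b)$ component game, Maker and Breaker alternately claim one and $b$
edges of a graph, and Maker tries to build a large connected subgraph. Let
$\a_c/n$ be the threshold for a $(b+2)$-core in $G(n,p)$. On $G(n,\a/n)$ Maker is
known to reach linear size if $\a>\a_c$ and at most polylogarithmic size if
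$\a<\a_c$. We show that for $0<\a<\a_c$ the largest component she can guarantee
has, with high probability, order $\log n/(b+1)^{\log^*n}$. We also show that the
implied constant grows like $(\a_c-\a)^{-\gamma+o(1)}$ as $\a$ approaches $\a_c$,
for an explicit exponent $\gamma$, which is about $1.88$ when $b=1$. Both results
hold for random subgraphs of every $d$-regular graph with $d\geq(\log n)^2$.
\end{abstract}

\section{Introduction}

Let $H$ be a graph and $b$ a positive integer. In each round of the $(1:b)$
{\em component game} on $H$, Maker claims one free edge and Breaker claims $b$
free edges, until none remain. We write $s^*_b(H)$ for the largest $s$ such that
Maker can guarantee a connected component with at least $s$ vertices in the graph
of her edges. Our results hold whichever player starts.

Bednarska and \L uczak \cite{BL} found a phase transition for this game on $K_n$,
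at a bias close to $n$. Hod and Naor \cite{HN} studied regular graphs of fixed
degree $d$. There Breaker keeps all components of size $O(\log n)$ when
$b\geq d-2$, while for smaller $b$ Maker builds a linear component on almost every
such graph.

On the binomial random graph the outcome is governed by the $(b+2)$-core, the
largest subgraph of minimum degree at least $b+2$. Let $\Po(x)$ denote a Poisson
variable of mean $x$, and put
\begin{equation}\label{ac}
\pi(x)=\Pr(\Po(x)\geq b+1),\qquad \a_c=\min_{x>0}\frac{x}{\pi(x)}.
\end{equation}
Pittel, Spencer and Wormald \cite{PSW} proved that the $(b+2)$-core of
$G(n,\a/n)$ appears at $\a=\a_c$. Hod, Krivelevich, M\"uller, Naor and Wormald
\cite{HKMNW} proved that $s^*_b(G(n,\a/n))$ is typically linear in $n$ for
$\a>\a_c$ and at most polylogarithmic for $\a<\a_c$.

This leaves open the order of $s^*_b$ below the threshold, and we know of no later
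improvement. By playing at a vertex of maximum degree Maker gets
$\Omega(\log n/\log\log n)$ vertices. The analogy with the components of a
subcritical random graph suggests the answer $\log n$. We determine the order for
all $0<\a<\a_c$, and it lies strictly between these two.

The proof uses very little about the complete graph, so we work more generally.
Let $G$ be any $d$-regular graph on the vertex set $[n]$, and let $G_p$ keep each
edge of $G$ independently with probability $p$. Throughout, $b$ and $\a$ are
constants and
\begin{equation}\label{hyp}
d\geq(\log n)^2,\qquad dp\to\a,\qquad 0<\a<\a_c.
\end{equation}
Taking $G=K_n$ gives $G(n,\a/n)$. An event occurs {\em with high probability}
(\whp) if its probability tends to 1 as $n\to\infty$. Logarithms are natural.
Let $\tow(0)=1$ and $\tow(i+1)=e^{\tow(i)}$, let $\log^*n$ be the least $i$ with
$\tow(i)\geq n$, and put
$$\phi(n)=\frac{\log n}{(b+1)^{\log^*n}}.$$

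\begin{theorem}\label{th1}
Under \eqref{hyp} there are constants $c,C>0$, depending only on $\a$ and $b$,
such that \whp
$$c\,\phi(n)\leq s^*_b(G_p)\leq C\,\phi(n).$$
\end{theorem}

We can also say how fast the constants diverge at the threshold. The minimum in
\eqref{ac} is attained at a single point $\xi$, and $\xi>b$. Define
$\sigma\in(0,\frac12)$, $\tau>0$ and $\gamma$ by
\begin{equation}\label{exp}
\frac{\Gamma(1-\sigma)^2}{\Gamma(1-2\sigma)}
=\frac{\Gamma(1+\tau)^2}{\Gamma(1+2\tau)}=\frac b\xi,
\qquad \gamma=\frac1{2\sigma}+\frac1{2\tau}.
\end{equation}
We check in Section \ref{sec4} that these are well defined. For $b=1$ we have
$\a_c\approx3.35$, $\xi\approx1.79$, $\sigma\approx0.378$, $\tau\approx0.889$ and
$\gamma\approx1.88$.

\begin{theorem}\label{th2}
For every $\eta>0$ there is $\e_0=\e_0(\eta,b)>0$ with the following property. If
\eqref{hyp} holds with $\a=\a_c-\e$ for a fixed $0<\e<\e_0$, then \whp
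$$\e^{-\gamma+\eta}\,\phi(n)\leq s^*_b(G_p)\leq\e^{-\gamma-\eta}\,\phi(n).$$
\end{theorem}

Here $n\to\infty$ with $\e$ fixed; we make no claim when $\e$ tends to zero with
$n$. Equations of the form \eqref{exp} are G\"otze's exponent relations from the
mode-coupling theory of glasses \cite{Got}. Perrupato and Rizzo \cite{PR} obtained
them, by physical arguments, for kinetically constrained spins on a tree. We use no
results from that theory.

Both theorems rest on a slow version of the peeling process for the core, in which
a vertex is deleted only when its {\em time-averaged} degree falls below $b+2$. Up
to constant factors, $s^*_b(G_p)$ lies between $\phi(n)$ times the number of rounds
that a fixed proportion of vertices survive and $\phi(n)$ times the number needed
to delete almost all of them. Several ingredients come from earlier work. Breaker's
device of allowing Maker only one edge out of each vertex of an orientation is from
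\cite{HN,HKMNW}. That boundedly many rounds of peeling break a random graph into
small pieces was shown in \cite{HKMNW}, with pieces of polylogarithmic size. Our
potential functions are of the type introduced by Erd\H os and Selfridge \cite{ES}.
We exclude components of a given size by a first moment sum over the subtrees of
$G$, as Frieze, Krivelevich and Martin do in \cite{FKM}.

\section{Properties of the game}

The lemmas in this section are deterministic. From now on
$$q=b+1,\qquad k=b+2.$$
If a strategy gives Breaker fewer than $b$ edges to claim, he chooses the rest
arbitrarily. None of the inequalities he maintains is harmed by this.

For a graph $H$, let $R_0=V(H)$, and for integers $x\geq1$ let
$$R_x=\Big\{v\in R_{x-1}:\ \sum_{y=0}^{x-1}|N(v)\cap R_y|\geq kx\Big\},$$
where $N(v)$ is the neighbourhood of $v$. Let $\theta_v\leq\infty$ be the first $x$
with $v\notin R_x$. The sum in this definition equals
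$\sum_{u\in N(v)}\min\{\theta_u,x\}$.

\begin{lemma}\label{outside}
Let $t\geq1$ and $R=R_t$. Breaker can answer Maker's moves outside $H[R]$ so that
each component of Maker's graph induced on $V(H)\setminus R$ has at most $3kt$
vertices and is joined to $R$ by at most one of her edges.
\end{lemma}

\proofstart
Order the vertices so that $\theta$ is non-decreasing. An edge $vu$ outside $H[R]$,
with $v$ before $u$, is an {\em up-edge} of $v$ and a {\em down-edge} of $u$, and has
weight $\theta_v$. Call the components in the statement {\em clusters}; single
vertices are included. The {\em root} $r$ of a cluster $Y$ is its last vertex. Let
$\omega(Y)$ be the number of free up-edges of $r$. Let $\Psi(Y)$ be $|Y|$ plus the
total weight of the free down-edges of vertices of $Y$, and let $m(Y)$ be the
largest of these weights, or 0 if there are none. Breaker maintains the following
after each of his moves.
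\begin{itemize}
\item[(i)] Maker has at most one up-edge of each vertex, and if she has one then the
others are Breaker's.
\item[(ii)] If $\omega(Y)\geq1$ then $\Psi(Y)+\omega(Y)\theta_r\leq k\theta_r$.
\item[(iii)] $\Psi(Y)+b\,m(Y)\leq3kt$.
\end{itemize}
By (i), a cluster is a tree in which each vertex other than the root has its
Maker up-edge inside the cluster. So (i) and (iii) imply the lemma.

Initially the clusters are the single vertices $v\notin R$. Since
$1+\sum_{u\in N(v)}\min\{\theta_u,\theta_v\}\leq k\theta_v$, the inequality in (ii)
holds for all of them, and this inequality implies (iii).

Suppose Maker claims an up-edge $vu$ of $v$. Then $v$ is the root of a cluster
$Y_2$, and before the move $1\leq\omega(Y_2)\leq q$ by (ii). Breaker claims the other
$\omega(Y_2)-1$ free up-edges of $v$, which restores (i). He has
$j=q-\omega(Y_2)\leq b$ claims left, and (ii) gives $\Psi(Y_2)\leq(j+1)\theta_v$. If
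$u\in R$ there is nothing more to do. Otherwise $u$ lies in another cluster $Y_1$,
with root $r$. The new cluster $Y=Y_1\cup Y_2$ has root $r$ and
$$\Psi(Y)\leq\Psi(Y_1)+\Psi(Y_2)-\theta_v\leq\Psi(Y_1)+j\theta_v.$$

If $\omega(Y_1)\geq1$, Breaker claims $\min\{j,\omega(Y_1)\}$ up-edges of $r$. If one
remains free, then (ii) holds for $Y$ because $\theta_v\leq\theta_r$. In any case
$\Psi(Y)\leq(k+b)t$, which gives (iii).

If $\omega(Y_1)=0$, Breaker claims the $j$ heaviest free down-edges of $Y$, or all of
them if there are fewer. Let $m\geq\theta_v$ be the value of $m(Y_1)$ before the
round and $m'$ the value of $m(Y)$ after it. The down-edges of $Y_2$ have weight at
most $\theta_v$, so $m'\leq m$. On passing from $Y_1$ to $Y$, the left side of (iii)
therefore changes by at most $jm-jm'+b(m'-m)\leq0$.

For all other clusters, $\Psi$, $\omega$ and $m$ can only decrease.
\proofend

Inside $R$, Breaker will play on a spanning forest. Let $F$ be a rooted forest with
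vertex weights $\mu(v)\geq0$, write $\mu(Y)=\sum_{v\in Y}\mu(v)$, and put
$$w(r)=\sum_v\mu(v)\,q^{-{\rm dist}(r,v)},$$
where the sum is over $r$ and its descendants. Thus $qw(v)$ is $q\mu(v)$ plus the sum
of $w$ over the children of $v$. The {\em top} of a subtree is its vertex nearest to
the root.

\begin{lemma}\label{forest}
Breaker can answer Maker's moves in $F$ so that every component $Y$ of her subgraph
of $F$, with top $r$, has $\mu(Y)\leq q^2w(r)$.
\end{lemma}

\proofstart
This is clear for single vertices. Whenever Maker starts a new component with an
edge $rv$, where $v$ is a child of $r$, Breaker claims the edge from $r$ to its
parent, if this edge exists and is free. Hence a component with an edge keeps its
top, and grows only downwards, one vertex at a time.

Call the free edges from $Y$ to children outside $Y$ its {\em pool}, and give the
pool edge leading to $v$ the weight $w(v)$. Let $\Psi$ be $q\mu(Y)$ plus the total
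weight of the pool, and let $m\leq\Psi$ be the largest weight in the pool, or 0 if
it is empty. When $Y=\{r,v\}$ is created, $\Psi\leq qw(r)+bw(v)\leq q^2w(r)$, so
$\Psi+bm\leq q^3w(r)$.

If Maker later adds $v$ to $Y$, then $\Psi$ increases by at most $bw(v)\leq bm$.
Breaker claims the $b$ heaviest pool edges, or all if there are fewer. This lowers
$\Psi$ by at least $bm'$, where $m'$ is the new value of $m$. So $\Psi+bm$ never
increases, and $q\mu(Y)\leq q^3w(r)$ throughout.
\proofend

The next lemma is the source of the function $\log^*$. Put $\psi(x)=x\log(ex)$, with
$\psi(0)=0$.

\begin{lemma}\label{tower}
Suppose that each $\mu(v)$ is an integer larger than the number of children of $v$,
and that $\sum_v\psi(\mu(v))\leq E$. If $A\subseteq V(F)$ and
$|A|\,\tow(h)\leq2E$, then
$$\sum_{r\in A}w(r)\leq CEq^{-h},$$
where $C$ depends only on $b$.
\end{lemma}

\proofstart
Let $V_j$ be the set of vertices whose nearest ancestor in $A$ is at distance $j$,
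so that $V_0=A$. Put $m_j=\mu(V_j)$ and $m_{-1}=|A|$. Then $|V_j|\leq m_{j-1}$,
$m_j\leq E$ for $j\geq0$, and $\sum_{r\in A}w(r)\leq2\sum_{j\geq0}q^{-j}m_j$. If
$V_j\neq\emptyset$, the convexity of $\psi$ gives
$$E\geq m_j\log\frac{em_j}{|V_j|}\geq m_j\log\frac{m_j}{m_{j-1}}.$$
With $y_j=2E/m_j$ this says $\log y_{j-1}\leq y_j/2+\log y_j\leq y_j$. Since
$y_{-1}\geq\tow(h)$, we get $m_j\leq2E/\tow(h-1-j)$ for $j<h$. Therefore
$$\sum_{j\geq0}q^{-j}m_j\leq Eq^{-h}\brac{2\sum_{i\geq0}\frac{q^{i+1}}{\tow(i)}+2},$$
and the series converges.
\proofend

Maker needs the analogue of $\theta$ on a rooted tree. Let $W(v)\leq\infty$ be the
least integer $x\geq1$ with $\sum_u\min\{W(u),x\}<qx$, where $u$ runs over the
children of $v$. This sum divided by $x$ is non-increasing in $x$, so for integers
$x\geq1$
\begin{equation}\label{W}
W(v)>x\quad\mbox{if and only if}\quad\sum_u\min\{W(u),x\}\geq qx.
\end{equation}
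The right side involves only the events $W(u)>y$ with $y<x$. So $W$ is well defined
on any locally finite tree, and whether $W(v)>x$ depends only on the first $x$
generations below $v$. Enlarging the tree cannot decrease $W$.

\begin{lemma}\label{maker}
Suppose that Maker is to move and owns a subtree, containing the root, of a finite
rooted tree in $H$. Suppose that $j$ tree edges $uv$ leave her subtree and are such
that $W(v)>x$ and neither $uv$ nor any edge below $v$ has been claimed. Then she can
add at least $jx/q$ edges to her subtree.
\end{lemma}

\proofstart
Maker keeps a pool of edges $uv$, each with an integer label in $[0,W(v))$. She
starts with the given edges, labelled $x$. In each round she claims a pool edge $uv$
with the largest label $m$ and removes it from the pool. If $m\geq1$ she adds the
edge from $v$ to each child $v'$, with label $\min\{W(v'),m\}-1$. If $i$ edges are
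added, their labels sum to at least $qm-i$, by \eqref{W}. After Breaker's move she
discards every pool edge on or below which he has played. There are at most $b$ of
these, and their labels are at most $m$.

So in this round the sum of the labels falls by at most $m-(qm-i)+bm=i$. By the time
the pool is empty, at least $jx$ edges have been added to it. At most $q$ leave it in
each round, so there are at least $jx/q$ rounds.
\proofend

\section{Proof of Theorem \ref{th1}}

Let $W$ now be the value at the root of a Galton--Watson tree with offspring law
$\Po(\a)$, and for real $y\geq0$ put
$$f(y)=f_\a(y)=\a\,\Pr(W>y).$$
This is non-increasing in $y$, constant on each $[x,x+1)$ with $x$ an integer, equal
to $\a$ on $[0,1)$, and non-decreasing in $\a$. Let $\Pi$ be a Poisson counting
process of rate 1. For a function $g\geq0$ on $(0,x]$ define
$$\cT g(x)=\Pr\brac{\int_0^x\Pi(g(y))\,dy\geq qx}.$$
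Clearly $\cT g(x)$ is monotone in $g$. The numbers of children of the root with value
greater than $y$ are, jointly in $y$, distributed as $\Pi(f(y))$. So \eqref{W} gives
\begin{equation}\label{rec}
f(x)=\a\,\cT f(x)\qquad(x=1,2,\ldots).
\end{equation}
Let $f(\infty)=\lim_{y\to\infty}f(y)$. The average $x^{-1}\int_0^x\Pi(f(y))\,dy$
decreases to the integer $\Pi(f(\infty))$, so $f(\infty)=\a\pi(f(\infty))$. By
\eqref{ac},
\begin{equation}\label{lim}
f_\a(\infty)=0\ \mbox{ for }\a<\a_c,\qquad f_{\a_c}(\infty)\leq\xi.
\end{equation}

We bound $s^*_b(G_p)$ from both sides in terms of $f$. For use in Theorem \ref{th2}
we keep the constants independent of $\a$. Write $L=\log n$, and take $n$ large
enough that $dp\leq\a_c$.

We need a weighted form of the upper bound on the number of subtrees in
\cite[Lemma 2]{BFM}. With $T$ running over the $s$-vertex trees in $G$, $s\geq2$,
\begin{equation}\label{count}
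\sum_Tp^{s-1}\prod_{v\in T}(\deg_T(v)-1)!\leq n(4\a_c)^s.
\end{equation}
Indeed, each $T$ arises from $s!$ embeddings of trees on $[s]$, and each tree on
$[s]$ has at most $nd^{s-1}$ embeddings. There are $(s-2)!/\prod_i(d_i-1)!$ trees on
$[s]$ with degrees $d_1,\ldots,d_s$, and at most $4^s$ degree sequences.

\begin{lemma}\label{small}
Put $\mu(v)=1+\deg_{G_p}(v)$ and $\ell=\lceil L/\sqrt{\log L}\,\rceil$. There is
$C_1=C_1(b)\geq1$ such that \whp\ every set $Y$ of at most $L$ vertices which is
connected in $G_p$ satisfies:
\begin{itemize}
\item[(a)] $\sum_{v\in Y}\psi(\mu(v))\leq C_1L$;
\item[(b)] $G_p[Y]$ has fewer than $|Y|-1+\ell$ edges.
\end{itemize}
\end{lemma}

\proofstart
A single vertex is isolated or lies in a connected pair, so we may take $|Y|\geq2$.

(a) Fix an $s$-vertex tree $T$ and condition on $T\subseteq G_p$. For $v\in T$ write
$\mu(v)=(\deg_T(v)+1)+Z_v+Z_v'$, where $Z_v$ and $Z'_v$ count the other edges of
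$G_p$ from $v$ to larger and to smaller elements of $[n]$. Each of the families
$(Z_v)$, $(Z'_v)$ consists of independent binomial variables of mean at most $\a_c$.
Any such variable $Z$ has
$\E e^{\psi(Z)/2}\leq\sum_j\a_c^je^{\psi(j)/2}/j!<\infty$. For non-negative integers
we have $\psi(i_1+i_2+i_3)\leq3(\psi(i_1)+\psi(i_2)+\psi(i_3))$, and
$e^{\psi(i+1)/4}=O((i-1)!)$ for $i\geq1$. By the Cauchy--Schwarz inequality and
\eqref{count}, there is $C=C(b)$ with
$$\E\sum_{s=2}^{\lfloor L\rfloor}\ \sum_{T\subseteq G_p,\,|T|=s}
\exp\Big\{\frac1{12}\sum_{v\in T}\psi(\mu(v))\Big\}\leq\sum_{s\leq L}nC^s=n^{O(1)}.$$
Now (a) follows from Markov's inequality.

(b) By \eqref{count} and $d\geq L^2$, the probability of failure is at most
$$\sum_{s\leq L}n(4\a_c)^s\brac{\frac{eL^2p}{\ell}}^\ell
\leq n^{O(1)}\brac{\frac{e\a_c}{\ell}}^\ell=o(1).$$
\proofend

\begin{lemma}\label{shatter}
There are $\delta_0>0$ and an integer $K$, depending only on $b$, with the following
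property. If $x\geq1$ is a fixed integer with $f(x)\leq\delta_0$, and $t=Kx+1$, then
\whp\ every component of $G_p[R_t]$ has at most $L$ vertices.
\end{lemma}

\proofstart
Choose $\delta_0$ with $8\a_c(4\delta_0)^{1/4}\leq e^{-2}$ and $K$ with
$\Pr(\Po(\a_c)>K)\leq\delta_0$. Choose a constant $M$ so that generations
$0,\ldots,x+1$ of the Galton--Watson tree contain $M$ or more vertices with
probability at most $\delta_0$. Let $s=\lceil L\rceil$, fix an $s$-vertex tree $T$ in
$G$, and condition on $T\subseteq G_p$. We bound the probability that
$V(T)\subseteq R_t$.

At least $s/2$ vertices have degree at most 2 in $T$. Start with $S=V(T)$ and run a
{\em trial} from each such vertex $v$ in turn. The trial grows a breadth-first tree
of depth $x+1$ from $v$. It exposes, one at a time, only edges to vertices outside
$S$, and it adds each vertex found to $S$. It stops and {\em fails} if its tree
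reaches $M$ vertices. It also fails if $v$ has more than $K$ children, or has a child
with $W>x$.

Always $|S|\leq Ms=o(d)$. So, given the past, the tree of a trial can be coupled with
the Galton--Watson tree with error $o(1)$, and the trial fails with probability at
most $2\delta_0+f(x)+o(1)\leq4\delta_0$. The probability of $s/4$ or more failures is
thus at most $2^s(4\delta_0)^{s/4}$. Next expose the remaining edges of $G[S]$, and
call those in $G_p$ {\em extra}. The probability of $s/8$ or more extra edges is at
most $(8eM^2sp)^{s/8}$, and $sp\to0$.

If neither event occurs, then some trial, from $v$ say, does not fail and its tree
meets no extra edge. The vertices at depth at most $x$ in this tree have no other
neighbours in $G_p$, except for the neighbours of $v$ in $T$. For a vertex $u$ at
depth $j\geq1$ and an integer $0\leq y\leq x+1-j$, we claim that $\theta_u>y$ implies
$W(u)>y$. This follows from \eqref{W} by induction on $y$, since the parent of $u$
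contributes at most $y$ to $\sum_{u'\in N(u)}\min\{\theta_{u'},y\}$. Hence every child
of $v$ has $\theta\leq x$, and
$$\sum_{u\in N(v)}\min\{\theta_u,t\}\leq2t+Kx<kt.$$
So $v\notin R_t$. By \eqref{count}, the expected number of $s$-vertex trees in
$G_p[R_t]$ is at most
$$n(4\a_c)^s\brac{2^s(4\delta_0)^{s/4}+(o(1))^s}\leq2ne^{-2s}=o(1).$$
\proofend

\begin{lemma}\label{upper}
There is $C=C(b)$ such that if $x\geq1$ is a fixed integer with $f(x)\leq\delta_0$,
then \whp\ $s^*_b(G_p)\leq Cx\,\phi(n)$.
\end{lemma}

\proofstart
Let $t=Kx+1$ and $R=R_t$, and assume the conclusions of Lemmas \ref{small} and
\ref{shatter}. Choose a rooted spanning tree in each component of $G_p[R]$, and let
$F$ be their union. Breaker answers moves outside $G_p[R]$ by Lemma \ref{outside},
and moves in $F$ by Lemma \ref{forest} with $\mu(v)=1+\deg_{G_p}(v)$. He answers other
moves arbitrarily.

A component of Maker's graph which misses $R$ has at most $3kt$ vertices. Any other
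consists of a component $Y$ of her graph on $R$ and of clusters hanging from $Y$, so
it has at most $3kt\,\mu(Y)$ vertices. The set $Y$ lies in one tree of $F$. By Lemma
\ref{small}(b) it is a union of at most $\ell$ components of Maker's subgraph of $F$.
Let $A$ be the set of their tops. Apply Lemma \ref{tower} to this tree, with $E=C_1L$
and $h=\log^*n-4$. This is allowed because $\tow(h)<\log\log L\leq2E/\ell$. We get
$$\mu(Y)\leq q^2\sum_{r\in A}w(r)=O(\phi(n)),$$
with a constant depending only on $b$.
\proofend

For the lower bound we find in $G_p$ a tree whose degrees grow like a tower from the
leaves to the root.

\begin{lemma}\label{lower}
For every $\rho>0$ there is $c=c(\rho,b)>0$ such that if $x\geq1$ is a fixed integer
with $f(x)\geq\rho$, then \whp\ $s^*_b(G_p)\geq cx\,\phi(n)$.
\end{lemma}

\proofstart
Let $D_1=4q$, $P_0=1$ and $P_i=D_1\cdots D_i$. Put $D_{i+1}=3^{D_i}$ as long as
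$P_i<\frac12\log L$, and let $h$ be the first index with $P_h\geq\frac12\log L$. Since
$D_i\geq\tow(i)$ we have $h\leq\log^*n$. Also
$P_h\leq P_{h-1}3^{P_{h-1}}\leq L^{0.6}$. Finally put
$D_{h+1}=\lfloor\delta L/P_h\rfloor$, where $\delta=\delta(\rho,b)\leq1$ is chosen
below.

Let $B$ be the rooted tree whose root has height $h+1$ and in which each vertex of
height $i\geq1$ has $D_i$ children, of height $i-1$. It has $N=P_{h+1}$ leaves, where
$\delta L/2\leq N\leq\delta L$, and at most $2N$ vertices. Writing $D(v)$ for the
number of children of $v$, and summing over the non-leaves,
\begin{equation}\label{cost}
\sum_vD(v)\log D(v)=N\sum_{i=1}^{h+1}\frac{\log D_i}{P_{i-1}}
\leq N\Big(\log D_1+\sum_{i=2}^h\frac2{P_{i-2}}+2\Big)\leq N(\log D_1+6).
\end{equation}
Call a tree {\em good} if it is obtained from $B$ by attaching a tree below each leaf
$v$ so that $W(v)>x$. We first show that \whp\ $G_p$ contains a good tree.

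An {\em attempt} starts at a uniformly random vertex and embeds $B$ from the root
down. For each non-leaf $v$ it exposes edges from the image of $v$ to unused vertices
until $D(v)$ edges of $G_p$ are found, and it fails if there are too few. Then, for
each leaf $v$ in turn, it explores $x$ generations below $v$ among the unused
vertices. It fails if $W(v)\leq x$, or as soon as this exploration finds $M$ vertices,
where $M=M(x,\rho,b)$ is a large constant.

An attempt uses $O(L)=o(d)$ vertices, and $\a\geq\rho$. So, given the past, the step
at a non-leaf with $D$ children succeeds with probability at least
$(\rho/(2D))^De^{-2\a_c}$. Since $\Pr(W>x)\geq\rho/\a_c$, the step at a leaf succeeds
with probability at least $\rho/(2\a_c)$. By \eqref{cost} the attempt succeeds with
probability at least $e^{-CN}$ for some $C=C(\rho,b)\geq1$. Taking $\delta=1/(4C)$
makes this at least $n^{-1/4}$.

Make $\lceil n^{1/3}\rceil$ attempts. Before an attempt, let $Z$ be the set of vertices
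used so far; every exposed edge meets $Z$. Run the attempt with the edges meeting $Z$
resampled independently, and count it as failed if it starts in or reaches $Z$.
Counting paths from $Z$ shows that this has probability at most
$$\frac{|Z|}{n}\sum_{j=0}^{h+1+x}\a_c^j=n^{-2/3+o(1)}.$$
So each attempt finds a good tree in $G_p$ with conditional probability at least
$\frac12n^{-1/4}$, and \whp\ one of them does.

Maker plays on the good tree. For $i=h+1,h,\ldots,2$ in turn, she claims edges from
her vertices of height $i$ to their children until none is free. Let $n_i$ be the
number of vertices of height $i$ that she gets, with $n_{h+1}=1$. When stage $i$ ends,
Breaker has at most $b\sum_{j\geq i-1}n_j$ edges, so
$$qn_{i-1}\geq D_in_i-b\sum_{j\geq i}n_j.$$
As $D_i\geq4q$, induction gives $\sum_{j\geq i}n_j\leq2n_i$ and
$n_{i-1}\geq n_i(D_i-2b)/q\geq2n_i$. Since $\sum_{i\geq2}2b/D_i\leq\frac12$, it follows
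that $n_1\geq Nq^{-h}/(2D_1)$.

Breaker now has at most $2bn_1$ edges. So at least $(D_1-2b)n_1\geq2qn_1$ of the
branches below Maker's vertices of height 1 are untouched. By Lemma \ref{maker} she
can add at least
$$2n_1x\geq\frac{\delta}{8q}\,x\,\phi(n)$$
edges to her component.
\proofend

Theorem \ref{th1} now follows. By \eqref{lim} some integer $x=x(\a,b)\geq1$ has
$f(x)\leq\delta_0$, and Lemma \ref{upper} gives the upper bound. For the lower bound
apply Lemma \ref{lower} with $x=1$ and $\rho=f(1)=\a\pi(\a)>0$.
\proofend

\section{Proof of Theorem \ref{th2}}\label{sec4}

By Lemmas \ref{upper} and \ref{lower}, it remains to find how long $f$ takes to
become small. We do this by comparing $f$ with differences of two powers.

We have $\pi'(x)=\Pr(\Po(x)=b)$ and $\pi''(x)=(b/x-1)\pi'(x)$. So $x\pi'(x)-\pi(x)$
rises from 0 on $(0,b)$ and then falls to $-1$. Its only positive zero is the
minimiser $\xi$ in \eqref{ac}, and $\xi>b$. With $\lambda=b/\xi\in(0,1)$,
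\begin{equation}\label{taylor}
\a_c\pi(\xi)=\xi,\qquad\a_c\pi'(\xi)=1,\qquad\a_c\pi''(\xi)=\lambda-1.
\end{equation}
In particular $\xi<\a_c$; put $\xi_1=(\xi+\a_c)/2$. For $r,r'>-\frac12$ let
$$\Lambda(r,r')=\frac{\Gamma(1+r)\Gamma(1+r')}{\Gamma(1+r+r')}.$$
Since $\log\Gamma$ is strictly convex, $\Lambda(r,r')\geq1$ when $r<0<r'$. For the
same reason $\Lambda(r,r)$ increases strictly on $(-\frac12,0]$ and decreases strictly
on $[0,\infty)$. It equals 1 at 0 and tends to 0 at both ends. Thus \eqref{exp}
determines $\sigma$ and $\tau$.

\begin{lemma}\label{expand}
Fix $0<\sigma_1<\frac12$ and $\tau_1>0$. For $x>0$ and $a_1,a_2\geq0$ let
$$g(y)=\xi+a_1(y/x)^{-\sigma_1}-a_2(y/x)^{\tau_1}.$$
Then, as $U=a_1+a_2\to0$, uniformly in $x$,
\begin{align*}
\a_c\cT g(x)-g(x)={}&\frac{\lambda-\Lambda(-\sigma_1,-\sigma_1)}2\,a_1^2
+\frac{\lambda-\Lambda(\tau_1,\tau_1)}2\,a_2^2\\
&+\big(\Lambda(-\sigma_1,\tau_1)-\lambda\big)\,a_1a_2+o(U^2).
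\end{align*}
The same holds with $\min\{g,\xi_1\}$ in place of $g$.
\end{lemma}

\proofstart
By scaling we may take $x=1$. Then $\int_0^1\Pi(g(y))\,dy=\Pi(g(1))+S$, where $S$ is
independent of $\Pi(g(1))$ and is the sum of the points of a Poisson process on
$(0,1)$ with intensity $\nu=-dg$. The density of $\nu$ is $O(Uy^{-1-\sigma_1})$. We
have
\begin{equation}\label{split}
\cT g(1)=\pi(g(1))+\pi'(g(1))\,\Pr(S\geq1)+O(\Pr(S\geq2)).
\end{equation}
Put $Q=\frac12(\nu\times\nu)\{(y,y'):y+y'\geq1\}$. We claim that
\begin{equation}\label{two}
\Pr(S\geq1)=Q+o(U^2),\qquad\Pr(S\geq2)=o(U^2).
\end{equation}

Fix $0<\zeta<\frac16$. Call a point {\em big} if it is at least $\zeta$, and let $S'$
be the sum of the other points. Then $\E S'=O(U\zeta^{1-\sigma_1})$, and the Chernoff
bound gives $\Pr(S'\geq3\zeta)\leq(e\,\E S'/(3\zeta))^3=O_\zeta(U^3)$. Three or more
big points also occur with probability $O_\zeta(U^3)$. Outside these events, $S\geq1$
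needs one or two big points, and $S\geq2$ needs two.

A single big point must lie in $[1-S',1)\subseteq[\frac12,1)$. This has probability
$O(U\,\E S')=O(U^2\zeta^{1-\sigma_1})$. On $[\zeta,1)$ the density of $\nu$ is
$O_\zeta(U)$. So two big points with sum at least $1-S'$ occur with probability at
most $Q+O_\zeta(U^2\E S')$, and two with sum at least $2-S'$ occur with probability
$O_\zeta(U^2\E S')$.

In the other direction, the pairs with a coordinate below $\zeta$ contribute
$O(U^2\zeta^{1-\sigma_1})$ to $Q$. So with probability at least
$Q-O(U^2\zeta^{1-\sigma_1})-O_\zeta(U^3)$ there are exactly two big points and their
sum is at least 1. Letting $U\to0$ and then $\zeta\to0$ proves \eqref{two}. For small
$U$, replacing $g$ by $\min\{g,\xi_1\}$ only removes points which are not big, so
\eqref{two} still holds, with the same $Q$.

To evaluate $2Q=\int_0^1(g(1)-g(1-y))\,g'(y)\,dy$ we use
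$$\int_0^1\big(1-(1-y)^r\big)\,r'y^{r'-1}\,dy=1-\Lambda(r,r').$$
This is the beta integral for $r'>0$, and it extends to $r'>-\frac12$ by analytic
continuation. Hence
$$2Q=(a_1-a_2)^2-\Lambda(-\sigma_1,-\sigma_1)a_1^2-\Lambda(\tau_1,\tau_1)a_2^2
+2\Lambda(-\sigma_1,\tau_1)a_1a_2.$$
Finally \eqref{taylor}, \eqref{split} and \eqref{two} give
$$\a_c\cT g(1)-g(1)=\frac{\lambda-1}2(a_1-a_2)^2+Q+o(U^2),$$
which is the stated formula.
\proofend

\begin{lemma}\label{time}
Fix $\sigma_1,\tau_1$ as in Lemma \ref{expand}, and put
$\gamma_1=\frac1{2\sigma_1}+\frac1{2\tau_1}$. Let $\a=\a_c-\e$ with $\e>0$
sufficiently small.
\begin{itemize}
\item[(a)] If $\sigma_1>\sigma$ and $\tau_1>\tau$, then $f(x)\geq\xi/2$ for some
positive integer $x=\Omega(\e^{-\gamma_1})$.
\item[(b)] If $\sigma_1<\sigma$ and $\tau_1<\tau$, then $f(x)\leq\delta_0$ for some
positive integer $x=O(\e^{-\gamma_1})$.
\end{itemize}
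\end{lemma}

\proofstart
No constant in this proof depends on $\e$. Take a small constant
$0<\delta<\min\{\xi/2,\xi_1-\xi\}$, a constant integer $x_0\geq1$, and a number $z$ of
order $\sqrt\e$, all specified below. For small $\e$ we have $z\leq\delta/2$. Put
$$X=x_0(\delta/z)^{2\gamma_1},\qquad a_1(y)=\delta(y/x_0)^{-\sigma_1},\qquad
a_2(y)=\delta(y/X)^{\tau_1},$$
and let $g=\xi+a_1-a_2$ and $U=a_1+a_2$. Then $X=\Theta(\e^{-\gamma_1})$. The
decreasing function $a_1$ and the increasing function $a_2$ both equal $z$ at the
point $x_0(\delta/z)^{1/\sigma_1}\in[x_0,X]$, so
\begin{equation}\label{cross}
\min\{a_1,a_2\}\leq z\leq\max\{a_1,a_2\}.
\end{equation}
For $x\in[x_0,X]$ we have $U(x)\leq2\delta$, and Lemma \ref{expand} applies to $g$ at
$x$ with amplitudes $a_1(x),a_2(x)$.

(a) Take $x_0=1$ and $\bar g=\min\{g,\xi_1\}$. All three coefficients in Lemma
\ref{expand} are positive. So, if $\delta$ is small enough, there is $c_1>0$ with
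$\a_c\cT\bar g(x)\geq\bar g(x)+c_1U(x)^2$ on $[1,X]$. Take $z=\sqrt{\e/c_1}$. By
\eqref{cross},
$$\a\cT\bar g(x)\geq\a_c\cT\bar g(x)-\e\geq\bar g(x)\qquad(1\leq x\leq X).$$
On $(0,1)$ we have $f=\a\geq\xi_1\geq\bar g$. Suppose that $f\geq\bar g$ on $(0,x)$
for an integer $1\leq x\leq X$. Then \eqref{rec} gives
$f(x)\geq\a\cT\bar g(x)\geq\bar g(x)$, and so $f\geq\bar g$ on $[x,x+1)$. By
induction, $f(\lfloor X\rfloor)\geq\bar g(X)\geq\xi-\delta\geq\xi/2$.

(b) Now the coefficients of $a_1^2$ and $a_2^2$ are negative. Bound the mixed term by
a small multiple of $\max\{a_1,a_2\}^2$ plus a large multiple of $\min\{a_1,a_2\}^2$.
By \eqref{cross}, if $\delta$ is small enough there are $c_2,C_2>0$, not depending on
$x_0$ or $z$, such that
$$\a_c\cT g(x)\leq g(x)-c_2U(x)^2+C_2z^2\qquad(x_0\leq x\leq X).$$
Also $\cT g(x)\geq\pi(g(x))\geq\pi(\xi/2)$. Taking $z=\sqrt{\e\pi(\xi/2)/C_2}$, we get
$\a\cT g(x)\leq g(x)-c_2U(x)^2$. Moreover $g(x)-g(x+1)=O(U(x)/x)$ and
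$xU(x)\geq xa_1(x)\geq\delta x_0$. So, if $x_0$ is large enough,
\begin{equation}\label{super}
\a\cT g(x)\leq g(x+1)\qquad(x_0\leq x\leq X).
\end{equation}

By \eqref{lim} there is a constant $x_1$ with $f_{\a_c}(x_1)\leq\xi+\delta/2$. Take
$x_0\geq x_1$ so large that also $a_1(x_1)\geq2\a_c$. On $(0,x_0)$ we have
$a_1\geq\delta$ and $a_2\leq z\leq\delta/2$. Considering $y<x_1$ and $y\geq x_1$
separately, we find that
$$f(y)\leq f_{\a_c}(y)\leq\xi+a_1(y)/2\leq g(y)\qquad(0<y<x_0).$$
Suppose that $f\leq g$ on $(0,x)$ for an integer $x_0\leq x\leq X$. Then \eqref{rec}
and \eqref{super} give $f(x)\leq g(x+1)$, and so $f\leq g$ on $[x,x+1)$. By induction,
$f(\lfloor X\rfloor)\leq g(X)\leq\xi-\delta/2$.

It remains to get from $\xi-\delta/2$ down to $\delta_0$. Let $x$ and $J$ be positive
integers. By \eqref{W}, if $W>Jx$ then the root has at least $q$ children of value
greater than $x$, or at least $J$ children in all. Hence
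$$f(Jx)\leq\a_c\pi(f(x))+\a_c\Pr(\Po(\a_c)\geq J).$$
On $[\delta_0,\xi-\delta/2]$ the continuous function $y-\a_c\pi(y)$ is positive, and
so is at least some $2\kappa>0$. Choose $J$ so that the last term in the display is at
most $\kappa$. Then, starting from $x=\lfloor X\rfloor$, each multiplication of $x$ by
$J$ lowers $f(x)$ by at least $\kappa$, until $f(x)\leq\delta_0$. A bounded number of
multiplications suffices.
\proofend

To finish, choose $(\sigma_1,\tau_1)$ in each part of Lemma \ref{time} so close to
$(\sigma,\tau)$ that $|\gamma_1-\gamma|\leq\eta/2$. Lemma \ref{lower}, with
$\rho=\xi/2$, and Lemma \ref{upper} then show that \whp
$$c\,\e^{-\gamma+\eta/2}\phi(n)\leq s^*_b(G_p)\leq C\,\e^{-\gamma-\eta/2}\phi(n),$$
where $c$ and $C$ depend only on $\eta$ and $b$. For small enough $\e$ this gives
Theorem \ref{th2}.
\proofend

\end{document}
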